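\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cp}{cap}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}

\begin{document}

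\title[Spectral measures of isometric operators]
{Spectral measures of isometric operators: absolute continuity, capacity and
the Adamyan--Arov--Krein problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the isometric operators all of whose spectral measures are
absolutely continuous. This answers a question of Adamyan, Arov and Krein.
For a scalar characteristic function $\chi$ the property holds if and only if
the de Branges--Rovnyak space $\cH(\chi)$ contains a function which tends to
infinity as $|\chi(z)|\to1$. A matrix form of this criterion is valid whenever
one of the defect numbers is finite, and then the absolute continuity is
automatically uniform. For arbitrary defect numbers we prove that the largest
spectral mass of a compact null set is equal to a capacity. When both defect
numbers are infinite, the class of characteristic functions in question is
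not a Borel set.
\end{abstract}

\maketitle

\section{Introduction}

Let $H$ be a separable Hilbert space, and let $V$ be an isometric operator
which maps $H\ominus N$ onto $H\ominus M$. The dimensions of $N$ and $M$ are
the {\it defect numbers} of $V$; we take both to be nonzero. We assume that
$V$ is completely non-unitary, that is, it maps no nonzero closed subspace of
its domain onto itself. The {\it characteristic function} of $V$ is
$$
\chi(z)=zP_N(I-zVP_{H\ominus N})^{-1}|M,\qquad z\in\D,
$$
where $\D$ is the open unit disk and $P$ stands for an orthogonal projection.

Denote by $\cS(M,N)$ the Schur class of analytic functions in $\D$ whose
values are contractions from $M$ to $N$, and by $\cS_0(M,N)$ the subclass of
functions vanishing at the origin. The characteristic functions are exactly
the elements of $\cS_0(M,N)$.

\subsection{Spectral measures}

Let $U$ be a unitary extension of $V$, acting in $H$ or in a larger space, and
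let $E_U$ be its resolution of the identity. The compression $P_HE_U(\cdot)|H$
is called a {\it spectral measure} of $V$.

To every $\cE\in\cS(N,M)$ there corresponds a positive measure $\sigma_\cE$ on
the unit circle $\T$, with values in the operators on $N$, such that
\begin{equation}\label{herglotz}
(I+\chi(z)\cE(z))(I-\chi(z)\cE(z))^{-1}
=\int_\T\frac{t+z}{t-z}\,\sigma_\cE(dt),\qquad \sigma_\cE(\T)=I.
\end{equation}
By the formula for generalized resolvents \cite{Ch}, the measures $\sigma_\cE$
are precisely the compressions to $N$ of the spectral measures of $V$, up to
the reflection $t\mapsto\bar t$. In the scalar case $\sigma_\cE$ is the Clark
measure of $\chi\cE$.

We write $m$ for the normalized Lebesgue measure on $\T$ and $\sigma^s$ for
the singular part of $\sigma$. A {\it null set} is a set of $m$-measure zero.

\subsection{The Adamyan--Arov--Krein problem}

Let $\cB^a=\cB^a(M,N)$ be the class of those $\chi\in\cS_0(M,N)$ for which
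$\sigma_\cE^s=0$ for every $\cE\in\cS(N,M)$. This happens if and only if all
spectral measures of $V$ are absolutely continuous (Remark \ref{remV}). The
following question was raised in 1978 in \cite{AAK78}; we state it in our
notation.

\begin{problem}[Adamyan--Arov--Krein]\label{problem}
Find criteria for a given function $\chi\in\cS_0(M,N)$ to belong to $\cB^a$.
\end{problem}

Passing from $V$ to $V^{-1}$, one can always arrange that $\dim N\le\dim M$.

The question comes from the Nehari problem. A scalar function $\chi$ is
called {\it regular} if it generates the parametrization of all solutions of
an indeterminate Nehari problem. Regular functions belong to $\cB^a$
\cite{AAK68}. The converse, discussed by Sarason \cite{Sa} in connection with
exposed points in $H^1$, was disproved by Kheifets \cite{Kh1}.

The condition $(1-|\chi|)^{-1}\in L^1$ is sufficient for regularity, and
Volberg and Yuditskii \cite{VY} found a sufficient condition on $|\chi|$ that
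applies when this one fails. In the related setting of rank one
perturbations, Liaw and Treil \cite{LT} excluded the singular spectrum under a
condition on the distribution function of the spectral density. However, no
condition on the boundary modulus of $\chi$ can describe $\cB^a$. Indeed,
$z(1+z)/2\notin\cB^a$, while every $\chi$ with $\log(1-|\chi|)\in L^1$ becomes
regular after multiplication by a suitable inner function \cite{Kh2}. We are
not aware of an earlier solution of Problem \ref{problem}, even in the scalar
case.

\subsection{Main results}

The de Branges--Rovnyak space $\cH(\chi)$ is the Hilbert space of $N$-valued
analytic functions in $\D$ with the reproducing kernel
$$
K_\chi(z,w)=\frac{I-\chi(z)\chi(w)^*}{1-z\bar w}.
$$
In the scalar case our answer reads as follows.

\begin{theorem}\label{scalar}
Let $\dim M=\dim N=1$. Then $\chi\in\cB^a$ if and only if there is a function
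$f\in\cH(\chi)$ such that
$$
|f(z)|\to\infty\quad\text{as}\quad|\chi(z)|\to1,\qquad z\in\D.
$$
If $|\chi|<1$ a.e. on $\T$, then
$$
\max_\cE\sigma^s_\cE(\T)=\lim_{r\to1}\,
\inf\bigl\{\|f\|^2_{\cH(\chi)}:\ |f(z)|\ge1\text{ whenever }|\chi(z)|>r\bigr\}.
$$
\end{theorem}

In Section \ref{finite} we prove this for all finite-dimensional $N$ and
arbitrary $M$. There we also give an equivalent test in terms of the finite
Pick matrices of $\chi$, and show that for $\chi\in\cB^a$ the measures
$\sigma_\cE$ are uniformly absolutely continuous (Theorem \ref{main}).

Section \ref{general} contains a criterion for arbitrary defect numbers
(Theorem \ref{local}). It involves all compact null sets. In Section
\ref{infinite} we show that an uncountable family of tests cannot be avoided:
if both defect numbers are infinite, then $\cB^a$ is a complete coanalytic
set, and so it is not Borel (Theorem \ref{nonborel}).

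\section{Model space and intertwining pairs}

Fix $\chi\in\cS_0(M,N)$ and write $\|\cdot\|_\chi$ for the norm of
$\cH(\chi)$. We use the following standard facts \cite{dBR}. The space
$\cH(\chi)$ is the range of $(I-\chi P_+\chi^*)^{1/2}$ in $H^2(N)$, with the
range norm; here $P_+$ is the Riesz projection, and $P_-=I-P_+$. In
particular, $\|f\|_2\le\|f\|_\chi$. The backward shift $Lf=(f-f(0))/z$ acts in
$\cH(\chi)$, and
\begin{equation}\label{back}
\|Lf\|_\chi^2\le\|f\|_\chi^2-\|f(0)\|^2 .
\end{equation}
By \eqref{back}, a function with $\|L^kf\|_\chi=\|f\|_\chi$ for all $k$ has
zero Taylor coefficients $\hat f(k)$. So $L$ is a completely non-unitary
contraction. Since $K_\chi(z,0)=I$, the constants form an isometric copy of
$N$ in $\cH(\chi)$, and $f\mapsto f(0)$ is the orthogonal projection onto it.

We need two classical results.

\begin{theorem}[Leech \cite{Le}]\label{leech}
A function $b\in\cS(N,N)$ has the form $b=\chi\cE$ with $\cE\in\cS(N,M)$ if
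and only if the kernel $K_b-K_\chi$ is positive semidefinite.
\end{theorem}

\begin{theorem}[Fatou; Sz.-Nagy and Foias]\label{peak}
For every compact null set $Z\subset\T$ there is a function $q$ in the disk
algebra such that $q=1$ on $Z$ and $|q|<1$ on $\overline\D\setminus Z$. If $A$
is a completely non-unitary contraction, then $q(A)^l\to0$ strongly as
$l\to\infty$.
\end{theorem}

The first assertion can be found in \cite{Ga}. The second one holds because
the minimal unitary dilation of $A$ is absolutely continuous
\cite[Theorem II.6.4]{NF}.

\begin{lemma}\label{real}
Let $A$ be a contraction on a Hilbert space $\cX\supset N$ with $A|N=0$, and
let $B$ be a bounded operator into $\cX$. Put $O(z)=P_N(I-zA)^{-1}$ and
$b(z)=zO(z)B$. Then
$$
K_b(z,w)=O(z)O(w)^*+\frac{z\bar w}{1-z\bar w}\,O(z)(I-AA^*-BB^*)O(w)^* .
$$
\end{lemma}

\begin{proof}
From $O(z)=P_N+zO(z)A$ and $A|N=0$ we get
$I=O(z)(I-z\bar wAA^*)O(w)^*$. It remains to subtract $b(z)b(w)^*$ and divide
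by $1-z\bar w$.
\end{proof}

\begin{definition}
An {\it intertwining pair} $(J,U)$ consists of a unitary operator $U$ on a
Hilbert space $\cG$ and a contraction $J:\cH(\chi)\to\cG$ such that
\begin{equation}\label{pair}
Jf=UJLf\quad\text{whenever }f(0)=0.
\end{equation}
The {\it measure of the pair} is $P_NJ^*E_U(\cdot)J|N$. The pair is
{\it singular} if $E_U$ is singular.
\end{definition}

\begin{proposition}\label{pairs}\
\begin{enumerate}
\item For every $\cE\in\cS(N,M)$ there is a singular intertwining pair with
the measure $\sigma_\cE^s$.
\item If $\nu$ is the measure of an intertwining pair, then
$\nu\le\sigma_\cE$ for some $\cE\in\cS(N,M)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1). Put $b=\chi\cE$. Since $K_b-K_\chi$ is positive, $\cH(\chi)$ is
contractively contained in $\cH(b)$. By Naimark's theorem
$\sigma_\cE=P_NE_U(\cdot)|N$ for a unitary operator $U$ on a space
$\cG\supset N$ spanned by $U^kN$, $k\in\mathbb Z$. Set
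$$
\Phi(z)=(I-b(z))P_N(I-zU^*)^{-1}.
$$
By \eqref{herglotz}, $\int(1-z\bar t)^{-1}\sigma_\cE(dt)=(I-b(z))^{-1}$. Hence
$$
\int_\T\frac{\sigma_\cE(dt)}{(1-z\bar t)(1-\bar wt)}
=\frac{(I-b(z))^{-1}+(I-b(w)^*)^{-1}-I}{1-z\bar w},
$$
which gives $\Phi(z)\Phi(w)^*=K_b(z,w)$. Therefore $\Phi:g\mapsto\Phi(\cdot)g$
is a coisometry of $\cG$ onto $\cH(b)$, and $\Phi^*e=e$ for $e\in N$.

Let $P_s$ be the projection onto the singular subspace of $U$. If $\Phi g=0$,
then $\int\bar t^{\,k}\langle E_U(dt)g,e\rangle=0$ for $k\ge0$ and $e\in N$. By
the F.~and M.~Riesz theorem the measures $\langle E_U(\cdot)g,e\rangle$ are
absolutely continuous. So $P_sg$ is orthogonal to all $U^kN$, that is,
$P_sg=0$.

Now let $f\in\cH(\chi)$, $f(0)=0$, and $g=\Phi^*f$. Then $P_Ng=0$, whence
$\Phi U^*g=Lf$. Thus $U^*\Phi^*f-\Phi^*Lf$ lies in the kernel of $\Phi$ and is
annihilated by $P_s$. It follows that $J=P_s\Phi^*|\cH(\chi)$ and $U|P_s\cG$
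form the required pair.

(2). Put $D=(I-J^*J)^{1/2}$. If $f(0)=0$, then $\|JLf\|=\|Jf\|$, and
\eqref{back} gives $\|DLf\|_\chi\le\|Df\|_\chi$. So there is a contraction
$T'$ on $\cH(\chi)$ with $T'Df=DLf$ for all such $f$. On
$\cX=\cG\oplus\cH(\chi)$ consider the contraction $T=U^*\oplus T'$. The map
$Yf=Jf\oplus Df$ is an isometry of $\cH(\chi)$ into $\cX$, and we identify $N$
with $YN$.

Apply Lemma \ref{real} with $A=T(I-P_N)$ and $B=T|N$. We have $P_NYf=f(0)$ and
$AY=YL$. So $O(z)Yf=f(z)$, and
$$
K_\chi(z,w)=O(z)YY^*O(w)^* .
$$
Since $YY^*\le I$ and $AA^*+BB^*=TT^*\le I$, the kernel $K_b-K_\chi$ is
positive. In particular $b\in\cS(N,N)$, and $b=\chi\cE$ by Theorem
\ref{leech}.

The resolvent identity for $T=A+TP_N$ yields $P_N(I-zT)^{-1}|N=(I-b(z))^{-1}$.
Therefore
$$
(I+b(z))(I-b(z))^{-1}=\int_\T\frac{t+z}{t-z}\,\nu(dt)
+P_ND(I+zT')(I-zT')^{-1}D|N .
$$
The last term has a nonnegative real part, so $\sigma_\cE\ge\nu$.
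\end{proof}

\begin{remark}
The map $\Phi$ goes back to Clark \cite{Cl} and to Ball and Lubin \cite{BL}.
The proof of (2) uses the method of extension of isometries familiar from
interpolation theory, see \cite{KKY}. For a scalar inner $\chi$, Aleksandrov
\cite{Al} showed that the $\sigma_\cE$ are exactly the measures $\sigma$ for
which $\cH(\chi)$ embeds isometrically into $L^2(\sigma)$. The next lemma is
an operator version of a theorem of Poltoratski \cite{Po}.
\end{remark}

\begin{lemma}\label{series}
Let $(J,U)$ be an intertwining pair, and let the spectrum of $U$ be a null
set. Then for every $f\in\cH(\chi)$
$$
Jf=\sum_{k=0}^\infty U^kJ\hat f(k).
$$
The series converges in norm, and its partial sums are bounded by
$2\|f\|_\chi$.
\end{lemma}

\begin{proof}
By \eqref{pair}, $Jf=Jf(0)+UJLf$. Iteration gives
$$
Jf=\sum_{k<n}U^kJ\hat f(k)+U^nJL^nf,
$$
and we have to show that $JL^nf\to0$. Since $\hat f(k)\to0$, the same identity
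gives $U^{*l}JL^nf-JL^{n+l}f\to0$ as $n\to\infty$, for each fixed $l$. Hence
for every polynomial $p$
$$
\limsup_{n\to\infty}\|p(U^*)JL^nf\|=\limsup_{n\to\infty}\|JL^np(L)f\|
\le\|p(L)f\|_\chi .
$$
By von Neumann's inequality this extends to the disk algebra. Take $p=q^l$,
where $q$ is the function from Theorem \ref{peak} for the spectrum of $U^*$.
Then $p(U^*)=I$, and the right hand side tends to zero as $l\to\infty$.
\end{proof}

For a vector $\xi$ we write $\xi^*=\langle\cdot,\xi\rangle$, so that
$\xi\xi^*$ is a positive operator of rank at most one.

\begin{definition}
Let $\mu$ be an operator measure on $\overline\D$ of one of the forms
$$
\sum_{i=1}^l\xi_i\xi_i^*\,\delta_{z_i}\quad(z_i\in\D,\ \xi_i\in N),
\qquad \xi(t)\xi(t)^*\,m(dt)\quad(\xi\in L^\infty(N)).
$$
We call $\mu$ {\it admissible} if
$\int\langle\mu(dz)f(z),f(z)\rangle\le\|f\|_\chi^2$ for all $f\in\cH(\chi)$.
\end{definition}

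\begin{lemma}\label{limit}
Let $\mu_k$ be admissible measures supported in $\{|z|\ge r_k\}$, where
$r_k\to1$. Then a subsequence of $\mu_k$ converges weakly to a measure $\nu$
on $\T$, and $\nu\le\sigma_\cE$ for some $\cE$.
\end{lemma}

\begin{proof}
Weak convergence means weak* convergence of all matrix entries. The formula
$\langle Q_k(\Delta)f,g\rangle_\chi=\int_\Delta\langle\mu_k(dz)f,g\rangle$
defines positive operator measures on $\overline\D$ with
$Q_k(\overline\D)\le I$. Since $\cH(\chi)$ is separable, we may assume that
$Q_k$ converge weakly to a measure $Q$. It is supported on $\T$. Write
$Q=J^*E_U(\cdot)J$ by Naimark's theorem; here $\|J\|\le1$. If $f(0)=0$ and
$g=Lf$, then
$$
\|Jf-UJg\|^2=\lim_{k\to\infty}\int\langle\mu_k(dz)(f-zg),f-zg\rangle=0 .
$$
So $(J,U)$ is an intertwining pair. Its measure is $\nu=P_NQ|N=\lim\mu_k$, and
Proposition \ref{pairs} applies.
\end{proof}

\begin{remark}\label{remV}
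Let $U$ be a unitary extension of $V$, and let $P_s$ be the projection onto
its singular subspace. If $P_sN=0$, then $J=P_s|H$ satisfies $JA=UJ$, where
$A=VP_{H\ominus N}$ is a completely non-unitary contraction. Theorem
\ref{peak} gives $E_U(Z)J=\lim_lJq(A)^l=0$ for every compact null set $Z$, so
$J=0$. Thus a spectral measure of $V$ is absolutely continuous as soon as its
compression to $N$ is.
\end{remark}

\section{Capacity and the general criterion}\label{general}

Throughout this section $R$ is a positive operator of finite rank on $N$.

\begin{definition}
The {\it capacity} of a set $\Omega\subset\D$ is
$$
\Cp_R(\Omega)=\inf\Bigl\{\sum_j\|f_j\|_\chi^2:\
\sum_jf_j(z)f_j(z)^*\ge R\ \text{ for all }z\in\Omega\Bigr\},
$$
where $\{f_j\}$ runs over the sequences in $\cH(\chi)$.
\end{definition}

Constant functions show that $\Cp_R(\Omega)\le\tr R$. Similar capacities of
subsets of $\T$ were introduced in scalar spaces $\cH(b)$ by Fricain and
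Grivaux \cite{FG} in their study of cyclic vectors.

Put $k_i=K_\chi(\cdot,z_i)\xi_i$. The measure $\sum\xi_i\xi_i^*\delta_{z_i}$
is admissible if and only if $\|\sum k_ik_i^*\|\le1$. This norm is equal to
the norm of the {\it Pick matrix}
\begin{equation}\label{pick}
\Gamma=\bigl[\langle K_\chi(z_i,z_j)\xi_j,\xi_i\rangle\bigr]_{i,j=1}^l .
\end{equation}

\begin{lemma}\label{dual}
$\Cp_R(\Omega)$ is the supremum of $\sum\langle R\xi_i,\xi_i\rangle$ over all
admissible measures $\sum\xi_i\xi_i^*\delta_{z_i}$ with $z_i\in\Omega$.
\end{lemma}

\begin{proof}
Let $\gamma$ be the supremum. If $\sum f_jf_j^*\ge R$ on $\Omega$, then
$$
\sum_i\langle R\xi_i,\xi_i\rangle\le\sum_{i,j}|\xi_i^*f_j(z_i)|^2
\le\sum_j\|f_j\|_\chi^2 .
$$
So $\gamma\le\Cp_R(\Omega)$.

Let $\cC$ be the convex cone of all finite sums $Y=\sum k_ik_i^*$ with
$z_i\in\Omega$. Extend $R$ by zero to $\cH(\chi)$. Since $k_i(0)=\xi_i$,
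$$
\tr(RY)=\sum\langle R\xi_i,\xi_i\rangle\le\gamma\|Y\|,\qquad Y\in\cC.
$$
The positive operators $X$ on $\cH(\chi)$ with $\tr X\le\gamma$ form a convex
weak* compact set. The function $\tr((X-R)Y)$ is affine in each variable and
continuous in $X$. For a fixed $Y$ its maximum in $X$ is
$\gamma\|Y\|-\tr(RY)\ge0$. By the minimax theorem \cite{Fan} there is one $X$
with $\tr((X-R)Y)\ge0$ for all $Y\in\cC$. Write
$X=\sum\langle\cdot,f_j\rangle_\chi f_j$. Then $\sum\|f_j\|_\chi^2\le\gamma$,
and $\sum|\xi^*f_j(z)|^2\ge\langle R\xi,\xi\rangle$ for $z\in\Omega$,
$\xi\in N$.
\end{proof}

For $Z\subset\T$ and $0<\delta<1$ put
$Z_\delta=\{\rho t:\ t\in Z,\ 1-\delta<\rho<1\}$.

\begin{theorem}\label{local}
Let $M$ and $N$ be arbitrary. For every compact null set $Z\subset\T$
\begin{equation}\label{locform}
\max_\cE\,\tr(R\,\sigma_\cE(Z))=\lim_{\delta\to0}\Cp_R(Z_\delta).
\end{equation}
Consequently, $\chi\in\cB^a$ if and only if $\Cp_{ee^*}(Z_\delta)\to0$ as
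$\delta\to0$ for every $e\in N$ and every compact null set $Z$.
\end{theorem}

\begin{proof}
The limit exists by monotonicity; call it $\gamma$. By Lemma \ref{dual} there
are admissible measures $\mu_k$ on $Z_{1/k}$ with $\tr(R\mu_k(\D))\to\gamma$.
Lemma \ref{limit} gives a limit $\nu\le\sigma_\cE$. It is supported on $Z$, so
$\tr(R\sigma_\cE(Z))\ge\gamma$.

Conversely, fix $\cE$ and $\delta$. Let $\sum f_jf_j^*\ge R$ on $Z_\delta$ and
$\sum\|f_j\|_\chi^2<\infty$. Take the pair $(J,U)$ from Proposition
\ref{pairs}\,(1), replace $J$ by $E_U(Z)J$, and restrict $U$ to the range of
$E_U(Z)$. We get an intertwining pair with the measure $\sigma_\cE|Z$, to
which Lemma \ref{series} applies. Hence the Abel means
$J_\rho f=\sum_k\rho^kU^kJ\hat f(k)$ tend to $Jf$ and are bounded by
$2\|f\|_\chi$. By dominated convergence,
\begin{equation}\label{abel}
\lim_{\rho\to1}\sum_j\|J_\rho f_j\|^2=\sum_j\|Jf_j\|^2\le\sum_j\|f_j\|_\chi^2 .
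\end{equation}
Let $\Pi$ be an orthogonal projection of finite rank on $N$ with $\Pi R=R$.
For $1-\delta<\rho<1$
$$
\sum_j\Bigl\|\sum_k\rho^kU^kJ\Pi\hat f_j(k)\Bigr\|^2
=\sum_j\int_Z\langle\sigma_\cE(dt)\Pi f_j(\rho t),\Pi f_j(\rho t)\rangle
\ge\tr(R\sigma_\cE(Z)).
$$
The $j$-th term on the left does not exceed $(1-\rho)^{-2}\|f_j\|^2_\chi$. So
we may let $\Pi\uparrow I$, which gives
$\sum\|J_\rho f_j\|^2\ge\tr(R\sigma_\cE(Z))$. Together with \eqref{abel} this
proves \eqref{locform}. The last assertion follows from the regularity of the
measures $\langle\sigma_\cE(\cdot)e,e\rangle$.
\end{proof}

\section{Finite defect}\label{finite}

In this section $n=\dim N<\infty$, while $M$ is arbitrary. Then $\chi$ has
nontangential limits in the operator norm a.e. on $\T$. We show that the
family of all null sets in Theorem \ref{local} can be replaced by the level
sets of $\chi$. Put
$$
\Omega_r=\{z\in\D:\ \|\chi(z)\|>r\},\qquad
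\gamma(\chi)=\lim_{r\to1}\Cp_I(\Omega_r).
$$
By the Schwarz lemma $\Omega_r\subset\{|z|>r\}$.

\begin{lemma}\label{poisson}
Let $\tau$ be the trace of $\sigma_\cE$ or of an admissible measure. Then
$$
\int\frac{1-|w|^2}{|1-z\bar w|^2}\,\tau(dz)\le\frac{n}{(1-\|\chi(w)\|)^2},
\qquad w\in\D .
$$
\end{lemma}

\begin{proof}
Let $a=\|\chi(w)\|$. In the first case \eqref{herglotz} bounds the integral by
$n(1+a)/(1-a)\le n/(1-a)^2$. In the second case apply the definition of
admissibility to $K_\chi(\cdot,w)e$, sum over an orthonormal basis $\{e\}$ of
$N$, and use
$$
\|K_\chi(z,w)^*\xi\|\ge\frac{(1-a)\|\xi\|}{|1-z\bar w|},\qquad
\tr K_\chi(w,w)\le\frac n{1-|w|^2}.\qedhere
$$
\end{proof}

For a half-open dyadic arc $I$ put $|I|=m(I)$ and
$$
S(I)=\{\rho t:\ t\in I,\ 1-|I|\le\rho\le1\},\quad
W(I)=\{z\in S(I):\ |z|<1-|I|/2\}.
$$
The sets $W(I)$ form a partition of $\D$. Fix $r\in[1/2,1)$ and call $I$
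{\it bad} if $W(I)$ meets $\Omega_r$. The whole circle is not bad. Let $I_j$
be the maximal bad arcs and $G_r$ their union. Then
$\Omega_r\subset\bigcup_jS(I_j)$.

Apply Lemma \ref{poisson} at a point of $W(I)$, where $I$ is not bad. Since
the parent of $I_j$ is not bad, we obtain
\begin{equation}\label{box}
\tau(S(I))\le C_r|I|\quad\text{if $I$ is not bad or $I$ is one of the $I_j$.}
\end{equation}
Here $C_r$ depends only on $r$ and $n$.

The sets $G_r$ decrease as $r$ grows. If $t$ belongs to all of them, then
$\sup\|\chi\|=1$ on $\bigcup_{I\ni t}W(I)$, and this set lies in a Stolz region
with the vertex $t$. Hence
\begin{equation}\label{small}
\|\chi\|<1\text{ a.e. on }\T\quad\Longrightarrow\quad\lim_{r\to1}m(G_r)=0 .
\end{equation}

\begin{proposition}\label{mass}
We have $\tr\sigma^s_\cE(\T)\le\gamma(\chi)$ for every $\cE$. If $\|\chi\|<1$
a.e. on $\T$, then equality holds for some $\cE$.
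\end{proposition}

\begin{proof}
Let $\tau=\tr\sigma_\cE$. The Poisson integral of $\tau$ has the radial limit
$+\infty$ at $\tau^s$-almost every point $t$. At such points
$\|\chi(\rho t)\|\to1$ by Lemma \ref{poisson}. Given $\eps>0$, Egorov's theorem
provides a compact null set $Z$ with $\tau(Z)\ge\tau^s(\T)-\eps$ on which this
convergence is uniform. Then for every $r$ we have $Z_\delta\subset\Omega_r$
for small $\delta$, and \eqref{locform} gives $\tau(Z)\le\gamma(\chi)$.

Now let $\|\chi\|<1$ a.e. By Lemmas \ref{dual} and \ref{limit} there are
admissible measures $\mu_k$ on $\Omega_{r_k}$, $r_k\to1$, which converge weakly
to a measure $\nu\le\sigma_\cE$ with $\tr\nu(\T)=\gamma(\chi)$. Fix $r$. For
large $k$ the measure $\mu_k$ is carried by $\bigcup_jS(I_j)$. So, by
\eqref{box},
$$
\tr\nu\Bigl(\bigcup_{j\le l}\overline{I_j}\Bigr)
\ge\limsup_{k\to\infty}\tr\mu_k\Bigl(\bigcup_{j\le l}\overline{S(I_j)}\Bigr)
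\ge\gamma(\chi)-C_r\sum_{j>l}|I_j| .
$$
Letting $l\to\infty$, we see that $\nu$ is carried by
$\bigcup_j\overline{I_j}$, a set of Lebesgue measure $m(G_r)$. By
\eqref{small}, $\nu$ is singular. Thus $\tr\sigma_\cE^s(\T)\ge\gamma(\chi)$.
\end{proof}

It remains to treat the functions with $\|\chi\|=1$ on a set of positive
measure. In the scalar case it suffices to average over the unimodular
constants $\cE$. In general we use an approximation theorem.

\begin{theorem}[Douglas--Rudin \cite{DR}]\label{dr}
The functions $\overline Bh$, where $B$ is inner and $h\in H^\infty$, are
dense in $L^\infty$ in the uniform norm.
\end{theorem}

\begin{proposition}\label{contact}
If $\chi\in\cB^a$, then $\|\chi\|<1$ a.e. on $\T$.
\end{proposition}

\begin{proof}
Suppose that $\|\chi\|=1$ on a set $\Delta$ with $m(\Delta)>0$. Choose a
measurable unit vector $\xi(t)\in\ker(I-\chi(t)\chi(t)^*)$ for $t\in\Delta$,
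and put $\xi=0$ off $\Delta$. Let $\Psi=\chi^*\xi\xi^*$. The operators from $N$
to $M$ form a separable space. So, by Lusin's theorem, we may shrink $\Delta$
and assume that $\Psi$ is a uniform limit of simple functions.

For $u\in L^\infty$ define the seminorm
$$
[u]=\sup\Bigl\{\Bigl|\int_\T u\,|\xi^*f|^2\,dm\Bigr|:\ \|f\|_\chi\le1\Bigr\}.
$$
Clearly $[\bar u]=[u]\le\|u\|_\infty$. We claim that
\begin{equation}\label{hankel}
[u]\le\dist(u\Psi,H^\infty),
\end{equation}
where $H^\infty$ now consists of operator functions. It is enough to consider
the dense set of functions $f=h-\chi P_+\chi^*h$, $h\in H^2(N)$. Put
$f_-=P_-\chi^*h$. Then
$$
\|f_-\|_2^2\le\|h\|_2^2-\|P_+\chi^*h\|_2^2=\|f\|_\chi^2,\qquad
f=(I-\chi\chi^*)h+\chi f_- .
$$
Hence $\xi^*f=\xi^*\chi f_-$ and $|\xi^*f|^2=\langle\Psi f,f_-\rangle$ a.e.
Since $\int\langle Gf,f_-\rangle\,dm=0$ for $G\in H^\infty$, \eqref{hankel}
follows.

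Let $\cC_0$ be the set of measures $v\,m$, where $v\ge0$ is bounded, $v=0$ off
$\Delta$, and
$$
[v]<1,\qquad\int_\T v\,dm>m(\Delta)/4 .
$$
It contains $\frac12\mathbf 1_\Delta\, m$. Testing on constant $f$ gives
$\int v\,dm\le n$, so the weak* closure $\cC$ of $\cC_0$ is compact and
metrizable. Let $\cO_\delta$ consist of those $\lambda\in\cC$ for which there
is an open set $G\subset\T$ with $m(G)<\delta$ and
$\lambda(\T\setminus G)<\delta$. This is an open subset of $\cC$. We show that
it is dense.

Let $v\,m\in\cC_0$, and let $I$ be the arc of measure $\delta/2$ centered at
$1$. Choose $d$ so large that the Fej\'er kernel
$\kappa(\zeta)=\sum_{|j|<d}(1-|j|/d)\zeta^j$ satisfies
$\|v\|_\infty\int_{\T\setminus I}\kappa\,dm<\delta$. Next, choose $\eps>0$ with
$[v]+2d\eps<1$. The function $v\Psi$ is a uniform limit of finite sums of
scalar functions times constant operators. So Theorem \ref{dr} gives a scalar
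inner function $B$ with $\dist(Bv\Psi,H^\infty)<\eps$. Put
$$
u_l=t^lB,\qquad v_l=v\,\kappa(u_l),\qquad l\ge1 .
$$
By \eqref{hankel}, $[u_l^jv]<\eps$ for all $j\ne0$, and so $[v_l]<1$. By the
Riemann--Lebesgue lemma $v_l\,m\to v\,m$ weak*. In particular,
$v_l\,m\in\cC_0$ for large $l$.

The inner function $u_l$ vanishes at the origin, so it preserves $m$. Thus
$u_l^{-1}(I)$ has measure $\delta/2$, and the integral of $v_l$ over its
complement is less than $\delta$. Enlarging $u_l^{-1}(I)$ to an open set, we
get $v_l\,m\in\cO_\delta$. This proves the density.

By Baire's theorem there is $\lambda\in\bigcap_k\cO_{1/k}$. This measure is
singular and nonzero. Write $\lambda=\lim w_k\,m$ with $w_k\,m\in\cC_0$. The
measures $w_k\xi\xi^*m$ are admissible, and Lemma \ref{limit} gives $\cE$ with
$\tr\sigma_\cE\ge\lambda$. Hence $\chi\notin\cB^a$.
\end{proof}

The next lemma shows that $n$ functions suffice in the definition of capacity.

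\begin{lemma}\label{outer}
Let $\sum\|f_j\|_\chi^2<\infty$. There is a matrix function
$F=[F_1\ \ldots\ F_n]$ with columns in $\cH(\chi)$ such that
$$
\sum_i\|F_i\|_\chi^2\le\sum_j\|f_j\|_\chi^2,\qquad
F(z)F(z)^*\ge\sum_jf_j(z)f_j(z)^*,\quad z\in\D .
$$
\end{lemma}

\begin{proof}
The $n$ rows of $G=[f_1\ f_2\ \ldots]$ belong to $H^2(\ell^2)$. Apply the
Beurling--Lax--Halmos theorem to the shift invariant subspace they generate.
We get $G=F\Theta$, where $F\in H^2$ has $n'\le n$ columns, and $\Theta$ is a
Schur function with $\Theta\Theta^*=I$ a.e. on $\T$. Hence $GG^*\le FF^*$ in
$\D$, and $F=P_+(G\Theta^*)$.

So $F$ is the limit in $H^2$, as $\rho\to1$, of the functions
$P_+(G\,\Theta(\rho\,\cdot)^*)$. Their columns are
$$
\sum_j\sum_{k\ge0}\rho^k\,\overline{\hat\Theta_{ij}(k)}\,L^kf_j,
\qquad i=1,\ldots,n'.
$$
The matrix function $[\,\overline{\Theta_{ij}(\bar z)}\,]$ is contractive. By
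the matrix von Neumann inequality for $L$, the sum of the squared
$\cH(\chi)$-norms of these columns is at most $\sum\|f_j\|_\chi^2$. This bound
passes to the limit by weak compactness. Finally, add $n-n'$ zero columns.
\end{proof}

We can now solve Problem \ref{problem} for a finite defect.

\begin{theorem}\label{main}
Let $\dim N=n<\infty$ and $\chi\in\cS_0(M,N)$. The following are equivalent.
\begin{enumerate}
\item $\chi\in\cB^a$.
\item For every $\eps>0$ there is $\delta>0$ such that $m(\Delta)<\delta$
implies $\tr\sigma_\cE(\Delta)<\eps$ for all $\cE\in\cS(N,M)$.
\item There is an $n\times n$ matrix function $F$ with columns in $\cH(\chi)$
such that the least singular value of $F(z)$ tends to infinity as
$\|\chi(z)\|\to1$.
\item For every $\eps>0$ there is $r<1$ such that every Pick matrix
\eqref{pick} with nodes $z_i\in\Omega_r$ satisfies
$\sum_i\|\xi_i\|^2\le\eps\|\Gamma\|$.
\end{enumerate}
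\end{theorem}

\begin{proof}
By Propositions \ref{mass} and \ref{contact}, (1) holds if and only if
$\gamma(\chi)=0$. By Lemma \ref{dual}, the same is true for (4).

If (3) holds, then for every $\eps>0$ we have $\eps^2FF^*\ge I$ on some
$\Omega_r$. So $\gamma(\chi)=0$. Conversely, let $\gamma(\chi)=0$. Choose
$r_k\uparrow1$ with $\Cp_I(\Omega_{r_k})<2^{-k}$, and merge the corresponding
sequences into one sequence $\{f_j\}$. Then $\sum\|f_j\|_\chi^2\le1$, and
$\sum f_jf_j^*\ge kI$ on $\Omega_{r_k}$. Lemma \ref{outer} gives (3).

Obviously (2) implies (1). Assume (1), and let $\Sigma$ be the set of all
measures $\tr\sigma_\cE$. By Theorem \ref{leech} the functions $\chi\cE$ form
a closed subset of $\cS(N,N)$ for locally uniform convergence. So $\Sigma$ is
weak* compact.

The function $\tau\mapsto\tau(G_r)=\sum_j\tau(I_j)$ is continuous on $\Sigma$.
Indeed, each term is continuous, as the elements of $\Sigma$ have no atoms,
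and the series converges uniformly by \eqref{box}. By Proposition
\ref{contact} and \eqref{small}, these functions decrease to zero as $r\to1$.
By Dini's theorem they do so uniformly.

If $t\notin G_r$, then no dyadic arc containing $t$ is bad. So, by
\eqref{box}, the density of $\tau$ is at most $C_r$ a.e. outside $G_r$.
Therefore
$$
\tau(\Delta)\le C_r\,m(\Delta)+\max_{\tau'\in\Sigma}\tau'(G_r),
\qquad\tau\in\Sigma,
$$
and (2) follows.
\end{proof}

Theorem \ref{scalar} is the scalar case of Theorem \ref{main}, Proposition
\ref{mass} and Lemma \ref{outer}. It has a consequence for the composition
operators $C_bh=h\circ b$ on $H^2$.

\begin{corollary}
Let $\chi$ be scalar. The operator $C_b$ is compact for every analytic $b$ with
$|b|\le|\chi|$ in $\D$ if and only if some $f\in\cH(\chi)$ tends to infinity
as $|\chi|\to1$. If $|\chi|<1$ a.e. on $\T$, the largest essential norm of
these operators is $\gamma(\chi)^{1/2}$.
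\end{corollary}

\begin{proof}
These symbols are the functions $b=\chi\cE$. By the theorem of Cima and
Matheson \cite{CM}, the square of the essential norm of $C_b$ equals
$\sup_{|\lambda|=1}\sigma^s_{\lambda\cE}(\T)$.
\end{proof}

In the following example the criterion reduces to a classical capacity.

\begin{example}
Let $Z\subset\T$ be a nonempty compact set, and $d(z)=\dist(z,Z)$. Assume that
\begin{equation}\label{porous}
\int_I\log^+\frac{|I|}{d(t)}\,m(dt)\le C|I|\quad\text{for all arcs }I .
\end{equation}
For $0<\alpha<1$ put
$$
\chi(z)=z\exp\Bigl(-\int_\T\frac{t+z}{t-z}\,d(t)^\alpha\,m(dt)\Bigr).
$$
Then $\chi\in\cB^a$ if and only if $Z$ carries no nonzero positive measure
$\nu$ of finite energy $\iint|t-s|^{\alpha-1}\nu(dt)\nu(ds)$. For the
middle-third Cantor set this means $\alpha\le1-\log2/\log3$.

Suppose that such $\nu$ exists. Restricting it to a compact subset, we may
assume that its potential is bounded on its support. By Privalov's theorem
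$\chi$ is H\"older of order $\alpha$ in $\overline\D$, and $|\chi|=1$ exactly
on $Z$. So $|K_\chi(\rho t,\rho s)|\le C|t-s|^{\alpha-1}$ for $t,s\in Z$. By
Schur's test, $\int|f(\rho t)|^2\nu(dt)\le C\|f\|_\chi^2$ uniformly in $\rho$.
Thus condition (3) fails.

For the converse let $\psi$ be an outer function with $|\psi|^2=d^\alpha$ on
$\T$. On the set $\{t:d(t)<d(z)/2\}$ the Poisson kernel at $z$ is at most
$Cd(z)/(d(z)^2+|t-z|^2)$. Summing \eqref{porous} over arcs of length comparable
to $d(z)$, we get $|\psi(z)|^2\ge c\,d(z)^\alpha$. Further,
$$
\int_0^{|I|}\max(y,d(t))^{-\alpha}y^{\alpha-1}\,dy
\le\frac1\alpha+\log^+\frac{|I|}{d(t)} .
$$
So $d(z)^{-\alpha}(1-|z|)^{\alpha-1}dA(z)$, where $dA$ is the area, is a
Carleson measure. Hence for $h\in H^2$
$$
\int_\D|h|^2(1-|z|)^{\alpha-1}dA\le C\|\psi h\|_2^2
\le C'\bigl(\|h\|_2^2-\|P_+\bar\chi h\|_2^2\bigr).
$$
By duality, every polynomial $p$ lies in $\cH(\chi)$, and
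$\|p\|_\chi^2\le C\sum(k+1)^\alpha|\hat p(k)|^2$.

If $\nu=\sigma^s_\cE\ne0$, then $\nu$ is carried by $Z$ by Lemma \ref{poisson}.
Proposition \ref{pairs}\,(1) gives $\int|p|^2d\nu=\|Jp\|^2\le\|p\|_\chi^2$.
Therefore $\sum_{k\ge0}(k+1)^{-\alpha}|\hat\nu(k)|^2<\infty$, which says that
$\nu$ has finite energy.
\end{example}

\section{Infinite defects}\label{infinite}

We equip $\cS_0(M,N)$ with the topology of weak operator convergence of the
Taylor coefficients. It is compact and metrizable. Condition (4) of Theorem
\ref{main} need only be checked for countably many $\eps$, $r$, $z_i$, $\xi_i$.
So $\cB^a$ is a Borel set when $\dim N<\infty$. We now show that no criterion
of this type exists when both defect numbers are infinite.

For an integer $s\ge1$ let $\pi(s)$ be the exponent of $2$ in $s$. We call $s$
a {\it child} of $\pi(s)$. Then $\pi(s)<s$, and every $p\ge0$ has infinitely
many children. This identifies $\mathbb Z_+=\{0,1,\ldots\}$ with the set of
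finite sequences of natural numbers. A {\it tree} is a set
$\cT\subset\mathbb Z_+$ which contains $0$ and is closed under $\pi$. It is
{\it well-founded} if it has no {\it infinite branch} $0=s_0<s_1<\cdots$,
where $s_j\in\cT$ and $\pi(s_{j+1})=s_j$.

\begin{theorem}[{\cite[\S\S\,27.A, 32.B]{Ke}}]\label{wf}
In the compact space of trees with the product topology, the well-founded
trees form a complete coanalytic set. In particular, this set is not Borel.
\end{theorem}

Let $\cX$ have the orthonormal basis $e_{s,k}$, $0\le s\le k$. Let $N$ be
spanned by the vectors $e_{s,s}$, and let $M=\cX$. Given a tree $\cT$, we
define an operator $A$ on $\cX$. Put $A|N=0$. For $c\in\cT\setminus\{0\}$ and
$p=\pi(c)$ put
\begin{equation}\label{junction}
Ae_{c,c+1}=\tfrac14(e_{p,c}-e_{c,c}),\qquad
Ae_{p,c+1}=\tfrac12(e_{p,c}+e_{c,c}).
\end{equation}
For all the other basis vectors put $Ae_{s,k+1}=e_{s,k}$.

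The basis vectors outside $N$ go to nonzero, pairwise orthogonal vectors of
norm at most one. So $A$ is a contraction, and it is injective on
$\cX\ominus N$. Set
$$
\chi_\cT(z)=zO(z)(I-AA^*)^{1/2},\qquad O(z)=P_N(I-zA)^{-1}.
$$
By Lemma \ref{real}, $K_{\chi_\cT}(z,w)=O(z)O(w)^*$. Hence
$\chi_\cT\in\cS_0(M,N)$, and $O:x\mapsto O(\cdot)x$ is a coisometry of $\cX$
onto $\cH(\chi_\cT)$. It satisfies $OA=LO$ and $(Ox)(0)=P_Nx$.

In fact $O$ is unitary. Let $\cX_k$ be spanned by $e_{0,k},\ldots,e_{k,k}$.
Then $A\cX_{k+1}\subset\cX_k$ and $P_N\cX_k\subset\cX_k$. If $Ox=0$, the
component $x_k\in\cX_k$ satisfies $A^lx_k\perp N$ for all $l\ge0$. Since
$A^{k+1}x_k=0$ and $A$ is injective on $\cX\ominus N$, we get $x_k=0$.

So the intertwining pairs for $\chi_\cT$ are given by the contractions
$J:\cX\to\cG$ with $J=UJA$ on $\cX\ominus N$. In terms of the vectors
$y_{s,k}=U^{-k}Je_{s,k}$ this condition reads
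\begin{equation}\label{rec}
y_{c,c+1}=\tfrac14(y_{p,c}-y_{c,c}),\qquad
y_{p,c+1}=\tfrac12(y_{p,c}+y_{c,c}),\qquad y_{s,k+1}=y_{s,k},
\end{equation}
with the same ranges of indices as in the definition of $A$.

\begin{proposition}\label{tree}
$\chi_\cT\in\cB^a$ if and only if $\cT$ is well-founded.
\end{proposition}

\begin{proof}
Let $\cT$ be well-founded, and let $(J,U)$ be a singular pair. Call
$s\in\mathbb Z_+$ {\it silent} if $y_{s,k}=0$ for all $k>s$.

Suppose that all children $c\in\cT$ of $s$ are silent. For each of them
\eqref{rec} gives $y_{c,c}=y_{s,c}$, and then $y_{s,c+1}=y_{s,c}$. So
$y_{s,k}=y$ does not depend on $k>s$. For finite sums
$$
\Bigl\|\sum_{k>s}a_kU^ky\Bigr\|^2=\Bigl\|J\sum_{k>s}a_ke_{s,k}\Bigr\|^2
\le\sum|a_k|^2 .
$$
Hence $\langle E_U(\cdot)y,y\rangle\le m$. This measure is also singular, so
$y=0$, and $s$ is silent.

Thus an index which is not silent has a child in $\cT$ which is not silent
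either. Since there is no infinite branch, all indices are silent. Now
\eqref{rec} gives $y_{s,s}=0$ as well, so $J=0$. By Proposition
\ref{pairs}\,(1), $\chi_\cT\in\cB^a$.

Conversely, let $\{s_j\}$ be an infinite branch. Split $\mathbb Z_+$ into the
blocks $\Lambda_0=[0,s_1]$ and $\Lambda_j=(s_j,s_{j+1}]$, $j\ge1$. For
$k\in\Lambda_j$ put $\lambda_{s_j,k}=2^{-j}$. If, in addition, $k\in\cT$ is a
child of $s_j$, put
$$
\lambda_{k,k}=2^{-j}\quad\text{for }k<s_{j+1},\qquad
\lambda_{k,k}=-2^{-j}\quad\text{for }k=s_{j+1}.
$$
Let all the other $\lambda_{s,k}$ be zero. These numbers solve \eqref{rec}.
Indeed, at a child $c<s_{j+1}$ of $s_j$ the value $2^{-j}$ stays at the index
$s_j$. At $c=s_{j+1}$ it is halved and moves to the index $s_{j+1}$. At every
other $c$ all four terms in the first two relations vanish. Note that
\begin{equation}\label{decay}
\sum_s|\lambda_{s,k}|^2\le2\cdot4^{-j},\qquad k\in\Lambda_j .
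\end{equation}

Choose integers $n_j\ge2s_j$ with $n_{j+1}\ge3n_j$. The Riesz product
$$
\nu=\prod_{j\ge1}(1+\operatorname{Re}t^{n_j})
$$
is a singular probability measure \cite[Chapter V, \S\,7]{Zy}. Let $g$ be a
polynomial with frequencies in $\Lambda_j$. Then $|g|^2$ has degree at most
$s_{j+1}$. Every frequency of $\nu$ which involves some $n_l$ with $l>j$
exceeds $n_{j+1}/2\ge s_{j+1}$ in modulus. Therefore
\begin{equation}\label{riesz}
\int_\T|g|^2\,d\nu=\int_\T|g|^2\prod_{1\le l\le j}(1+\operatorname{Re}t^{n_l})\,dm
\le2^j\|g\|_2^2 .
\end{equation}

Let $U$ be the multiplication by $t$ in $L^2(\nu)$, and put
$Je_{s,k}=\frac12\lambda_{s,k}t^k$. By \eqref{decay} and \eqref{riesz},
$\|Jx\|^2\le2^{-j-1}\|x\|^2$ for $x\in\bigoplus_{k\in\Lambda_j}\cX_k$. Summing
over $j$ by the Cauchy--Schwarz inequality, we see that $J$ is a contraction.
So $(J,U)$ is an intertwining pair. Proposition \ref{pairs}\,(2) gives $\cE$
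with $\langle\sigma_\cE(\cdot)e_{0,0},e_{0,0}\rangle\ge\nu/4$, and
$\chi_\cT\notin\cB^a$.
\end{proof}

\begin{theorem}\label{nonborel}
If $\dim M=\dim N=\infty$, then $\cB^a$ is a complete coanalytic subset of
$\cS_0(M,N)$. In particular, it is not Borel.
\end{theorem}

\begin{proof}
The Fourier coefficients of $\sigma_\cE$ are polynomials in the Taylor
coefficients of $\chi$ and $\cE$, or adjoints of such polynomials.
Multiplication of contractions is a Borel map for the weak operator topology.
So $\langle\sigma_\cE(\cdot)e,e\rangle$ is a Borel function of $(\chi,\cE)$.

The absolutely continuous measures form a Borel set, since the
$\eps$--$\delta$ condition can be tested on finite unions of rational open
arcs. Letting $e$ run over a basis of $N$, we see that the complement of
$\cB^a$ is the projection of a Borel set. Hence $\cB^a$ is coanalytic.

The restrictions of $A$ and $AA^*$ to $\cX_0\oplus\cdots\oplus\cX_k$ depend
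only on $\cT\cap[0,k]$. So the map $\cT\mapsto\chi_\cT$ is continuous. It
remains to apply Proposition \ref{tree} and Theorem \ref{wf}.
\end{proof}

\begin{remark}
The use of descriptive set theory to rule out simple criteria follows the
theorem of Kaufman and Solovay on closed sets of uniqueness for trigonometric
series, see \cite{KL}.
\end{remark}

\begin{example}
The implication $(1)\Rightarrow(2)$ of Theorem \ref{main} also fails for
infinite defects, even for a single matrix entry. Let $\cT$ be well-founded
and have finite branches $s_0<\cdots<s_l$ of every length. Then
$\chi_\cT\in\cB^a$. The second part of the proof of Proposition \ref{tree},
with the last block $\Lambda_l=(s_l,\infty)$, gives parameters $\cE_l$ such
that
$$
\langle\sigma_{\cE_l}(\cdot)e_{0,0},e_{0,0}\rangle\ge\tfrac14\nu_l,\qquad
\nu_l=\prod_{j=1}^l(1+\operatorname{Re}t^{n_j})\,m .
$$
The function $g_l=l^{-1}\sum_{j\le l}\operatorname{Re}t^{n_j}$ has mean $0$
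with respect to $m$ and mean $1/2$ with respect to $\nu_l$. Both variances are
at most $1/l$. So the sets $\{g_l>1/4\}$ have Lebesgue measure tending to $0$
and $\nu_l$-measure tending to $1$.
\end{example}

\end{document}
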